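\documentclass[aps,prr,twocolumn,a4paper,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,physics,booktabs}
\newcommand{\ee}{\text{e}}
\newcommand{\ii}{\text{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ou}{\hat{\mathcal{O}}_\text{u}}
\newcommand{\Ol}{\hat{\mathcal{O}}_\text{l}}

\begin{document}

\title{Optimal light-pulse atom interferometry with entangled beam splitters and mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantized light pulses keep a record of the branch that an atom takes through an interferometer.
Entangling the three pulses of a Mach-Zehnder sequence is known to remove part of this record, with reported visibilities of up to $9/16$.
We show that it can be removed completely: A Greenberger-Horne-Zeilinger state of only two photons gives unit visibility.
We then count lost atoms as errors and optimize the fringe contrast over all states of light with mean photon number $N$, for pulses of bounded duration.
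The smallest deviation from unit contrast is asymptotically $2.82/N$ for separable, $\pi/(8N)$ for biseparable, and $\pi^2/(64N^2)$ for arbitrary states.
Hence, entangled pulses need quadratically fewer photons than any separable ones, and genuine tripartite entanglement is necessary for this advantage.
\end{abstract}

\maketitle

\section{Introduction}
Light-pulse atom interferometers~\cite{Kasevich1991} are among the most precise sensors of inertial forces~\cite{Bongs2019}, and some of them now operate inside optical cavities~\cite{Hamilton2015,Greve2022}.
In each beam splitter and mirror the atom exchanges a photon with the light.
A quantized field can therefore store welcher-Weg (which-way) information~\cite{Scully1991} and degrade the fringes, as observed in Ramsey sequences with Rydberg atoms~\cite{Bertet2001} and with a quantum dot~\cite{Maillette2026}.

For a single pulse, the best states of light are well understood.
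A coherent field with $\bar n$ photons causes errors of order $1/\bar n$~\cite{GeaBanacloche2002}, and number squeezing improves the prefactor~\cite{Ikonen2017,Goldberg2023}.
Transcoherent states~\cite{Goldberg2020} even split an atom in its ground state perfectly, but they cannot rotate arbitrary superpositions perfectly~\cite{Goldberg2023}.
Errors of order $1/\bar n^2$ are possible for measurements~\cite{Navascues2014} and gates~\cite{Castellano2025} if one may design an arbitrary energy-conserving interaction in place of the usual dipole coupling.

Less is known about sequences of pulses.
Ramsey fringes survive if both pulses use the same mode~\cite{Bertet2001} or two entangled modes~\cite{Agarwal2003}.
For a Mach-Zehnder interferometer with three distinct modes, Soukup \emph{et al.}~\cite{Soukup2021} found no fringes for Fock states and a high-photon visibility of $1/8$ for superpositions of two Fock states, while coherent states approach unity as their intensity grows.
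Asano, Di Pumpo, and Giese~\cite{Asano2022} proposed to entangle the three fields.
In the high-photon limit they obtained $1/2$ for a Greenberger-Horne-Zeilinger (GHZ) state of Fock states and $9/16$ for a GHZ state of superpositions.
They noted that unbalanced pulses at low photon numbers can raise these values, but saw no direct benefit over strong coherent fields.
To our knowledge, neither the optimal entangled state nor the optimal separable state has been determined since.

In this article, we solve both problems asymptotically within the model of Ref.~\cite{Asano2022}.
We first give GHZ states whose visibility is exactly one for every photon number $N\geq2$.
We then prove that their contrast, which includes atom loss, is asymptotically the best of all states, and we determine the corresponding optima for separable and biseparable light.

\section{Interferometer model}
We use the resonant Jaynes-Cummings description~\cite{Jaynes1963} of Refs.~\cite{Soukup2021,Asano2022}.
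An atom with internal states $\ket{g}$ and $\ket{e}$ and position $\hat z$ interacts in turn with three modes $\ell=0,1,2$ of wave number $k$.
Each pulse acts through
\begin{align}
\begin{split}
\hat{\mathcal S}^{(\ell)}={}&c^{(\ell)}_{\hat n+1}\op{e}-\ii\,\ee^{\ii(k\hat z+\theta_\ell)}\hat E s^{(\ell)}_{\hat n}\op{e}{g}\\
&+c^{(\ell)}_{\hat n}\op{g}-\ii\,\ee^{-\ii(k\hat z+\theta_\ell)}s^{(\ell)}_{\hat n}\hat E^\dagger\op{g}{e},
\end{split}
\end{align}
where $\hat n$ is the photon number of that mode, $\hat E=\sum_n\op{n}{n+1}$ removes one photon, and
\begin{equation}
s^{(\ell)}_n=\sin(\varphi_\ell\sqrt n),\qquad c^{(\ell)}_n=\cos(\varphi_\ell\sqrt n).
\end{equation}
Here, $\varphi_\ell=\abs{\Omega}t_\ell/2$ is the dimensionless duration of a pulse of length $t_\ell$ with coupling constant $\abs{\Omega}\ee^{\ii\theta_\ell}$.
For a mean photon number $\bar n_\ell$, the pulse area is $\Theta_\ell=2\varphi_\ell\sqrt{\bar n_\ell}$.

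The atom enters and is detected in $\ket{g}$, and it misses the detector if the mirror fails to reflect it.
In a closed interferometer the center-of-mass motion contributes only a phase.
Up to phases and a common unitary factor, the upper and lower branch act on the fields, ordered as $0,1,2$, through~\cite{Soukup2021,Asano2022}
\begin{subequations}\label{eq:branches}
\begin{align}
\Ou&=\hat E s^{(0)}_{\hat n}\otimes s^{(1)}_{\hat n}\hat E^\dagger\otimes c^{(2)}_{\hat n},\\
\Ol&=c^{(0)}_{\hat n}\otimes\hat E s^{(1)}_{\hat n}\otimes s^{(2)}_{\hat n}\hat E^\dagger.
\end{align}
\end{subequations}
The detection probability is $I=\cA(1+\cV\cos\Phi)/2$, with interferometer phase $\Phi$ and with amplitude and visibility
\begin{equation}
\cA=2\big\langle\Ou^\dagger\Ou+\Ol^\dagger\Ol\big\rangle,\qquad
\cV=4\big|\big\langle\Ol^\dagger\Ou\big\rangle\big|/\cA .
\end{equation}

The visibility is postselected and can be large even if few atoms arrive.
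To compare different states we therefore use the \emph{contrast}
\begin{equation}
\cC\equiv I_\text{max}-I_\text{min}=\cA\cV,
\end{equation}
which sets the slope of the fringe per incoming atom.
Since $I_\text{max}\le1$, we have $\cC\le\cA\le2-\cC$ and $\cV\geq\cC/(2-\cC)$.
A contrast close to unity thus forces both $\cA$ and $\cV$ close to unity.

With the abbreviations
\begin{equation}
\hat B=2c^{(0)}_{\hat n}\hat E s^{(0)}_{\hat n}\quad\text{and}\quad\hat L(\xi)=\hat E\sin(\xi\sqrt{\hat n}),
\end{equation}
Eq.~\eqref{eq:branches} leads to
\begin{equation}\label{eq:C}
\cC=\big|\big\langle\hat B\otimes\hat L^\dagger(\varphi_1)^2\otimes\hat L(2\varphi_2)\big\rangle\big|.
\end{equation}
The operator $\hat L$ has norm at most one.
Moreover, for any operator $\hat X$ of norm at most one that acts on fields 1 and 2, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:B}
\big|\langle\hat B\otimes\hat X\rangle\big|\le2\sqrt{\big\langle(c^{(0)}_{\hat n})^2\big\rangle\big\langle(s^{(0)}_{\hat n})^2\big\rangle}\le1 .
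\end{equation}

\section{Classes of entanglement}\label{sec:classes}
Reference~\cite{Asano2022} confines each field to two orthogonal states and classifies the light by its residual entanglement $\tau_3$~\cite{Coffman2000}.
A GHZ-like state $\alpha\ket{\downarrow\downarrow\downarrow}+\beta\ket{\uparrow\uparrow\uparrow}$ has $\tau_3=4\abs{\alpha\beta}^2$.
If it is built from suitable Fock states, its visibility in the high-photon limit is $\sqrt{\tau_3}/2$~\cite{Asano2022}.

Because we admit all pure and mixed states of the three Fock spaces, we use a classification that does not depend on the dimension~\cite{Acin2001}.
A state is \emph{separable} if it is a mixture of products of three single-field states.
This class contains all combinations of coherent, squeezed, and transcoherent pulses, also with classical correlations between them.
A state is \emph{biseparable} if it is a mixture of pure states in each of which at least one field factorizes from the others.
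The factorizing field may differ from term to term.
All other states have \emph{genuine tripartite} entanglement.

As a resource constraint we impose
\begin{equation}\label{eq:resources}
\bar n_0+\bar n_1+\bar n_2\le N\quad\text{and}\quad0\le\varphi_\ell\le\varphi_\text{max}.
\end{equation}
The constant $\varphi_\text{max}\geq\pi/2$ is arbitrary but independent of $N$, and it accounts for a finite available interaction time.
We denote the suprema of the contrast under Eq.~\eqref{eq:resources} by $\cC_\text{sep}(N)$, $\cC_\text{bi}(N)$, and $\cC_\text{all}(N)$ for separable, biseparable, and arbitrary states.
The three durations are optimized separately for each class.

\section{Optimally entangled light fields}
We first construct states without any welcher-Weg information and then show that they are optimal.
Afterwards, we discuss how the results depend on the choice of pulses.

\subsection{Entangled Fock states with vacuum components}\label{sec:ghz}
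At high photon numbers, each component of a GHZ state sends the atom along both branches.
Only two of the four resulting field states coincide, which limits the visibility to $1/2$~\cite{Asano2022}.
We eliminate the other two by choosing
\begin{equation}\label{eq:ghz}
\ket{\psi_N}=\alpha\ket{1,N-2,1}+\beta\ket{0,N,0}
\end{equation}
with an integer $N\geq2$, positive coefficients, and $\alpha^2+\beta^2=1$.
This member of the GHZ-like family of Ref.~\cite{Asano2022} contains exactly $N$ photons.

We set $\varphi_0=\pi/2$, so that the atom absorbs the photon of the first field whenever there is one.
Such a one-photon $\pi$ pulse is a familiar way to transfer a superposition from light to an atom~\cite{Agarwal2003,Goldberg2020}.
The first component then feeds only the upper branch, and the second only the lower one.
With $\varphi_2=\pi/4$, Eq.~\eqref{eq:branches} yields
\begin{subequations}\label{eq:out}
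\begin{align}
\Ou\ket{\psi_N}&=\alpha\, s^{(1)}_{N-1}\ket{0,N-1,1}/\sqrt2,\\
\Ol\ket{\psi_N}&=\beta\, s^{(1)}_{N}\ket{0,N-1,1}/\sqrt2 .
\end{align}
\end{subequations}
Both branches leave the light in the same state, so that no measurement on the fields can reveal the path.

For the mirror we take $\varphi_1=\pi/(\sqrt{N-1}+\sqrt N)$.
The arguments of the two sines in Eq.~\eqref{eq:out} are then placed symmetrically around $\pi/2$, and we arrive at
\begin{equation}\label{eq:VA}
\cV=\sqrt{\tau_3},\qquad
\cA=\cos^2\!\Big[\frac\pi2\big(\sqrt N-\sqrt{N-1}\big)^2\Big].
\end{equation}
The visibility is twice the high-photon value of Ref.~\cite{Asano2022} for every $\tau_3$.
In particular, the GHZ state with $\alpha=\beta$ gives
\begin{equation}
\cV=1>9/16
\end{equation}
at every $N\geq2$.
Its contrast $\cC=\cA$ is $0.929$ for two photons, $0.975$ for three, and above $0.999$ for thirteen.
Fewer than two photons cannot produce fringes, because the operator in Eq.~\eqref{eq:C} annihilates such states.

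\subsection{Optimal contrast in each class}
The only remaining imperfection is the loss at the mirror, and no other state avoids it.
To see this, we write
\begin{equation}
\hat L^\dagger(\varphi_1)^2=\sum_n s^{(1)}_{n+1}s^{(1)}_{n+2}\op{n+2}{n}
\end{equation}
and define $w_n=|s^{(1)}_{n+1}s^{(1)}_{n+2}|$.
We further introduce the probabilities
\begin{subequations}
\begin{align}
u_n&=\big\langle(s^{(0)}_{\hat n})^2\otimes\op{n}\otimes1\big\rangle,\\
l_n&=\big\langle(c^{(0)}_{\hat n})^2\otimes\op{n}\otimes1\big\rangle
\end{align}
\end{subequations}
that the atom takes the upper or lower branch while the mirror holds $n$ photons.
Their sum $u_n+l_n$ is the photon distribution of the mirror.
Applying the Cauchy-Schwarz inequality to each $n$ in Eq.~\eqref{eq:C}, we find
\begin{equation}\label{eq:general}
\cC\le\sum_{n\geq0}2w_n\sqrt{u_nl_{n+2}}\le\sum_{n\geq0}w_n(u_n+l_{n+2})
\end{equation}
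for every pure or mixed state.

If the light never contains more than $N$ photons, only $n\le N-2$ contributes to the first sum, so that $\cC\le\max_{n\le N-2}w_n$.
By Eq.~\eqref{eq:out}, the GHZ state $\ket{\psi_{n+2}}$ has exactly the contrast $w_n$.
Hence, for every photon cutoff $N\geq2$ and every mirror duration, one of the states from Eq.~\eqref{eq:ghz} is exactly optimal.

Under the weaker constraint of Eq.~\eqref{eq:resources} on the mean photon number, we obtain our main result,
\begin{subequations}\label{eq:main}
\begin{align}
\lim_{N\to\infty}N\,[1-\cC_\text{sep}(N)]&=\frac\pi8\big(1+2^{3/4}\big)^2\approx2.82,\label{eq:sep}\\
\lim_{N\to\infty}N\,[1-\cC_\text{bi}(N)]&=\frac\pi8,\label{eq:bi}\\
\lim_{N\to\infty}N^2[1-\cC_\text{all}(N)]&=\frac{\pi^2}{64}.\label{eq:all}
\end{align}
\end{subequations}
We prove Eq.~\eqref{eq:all} in Appendix~\ref{app:all}, and Eqs.~\eqref{eq:sep} and~\eqref{eq:bi} in Appendices~\ref{app:single} and~\ref{app:sep}.
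The limits do not depend on $\varphi_\text{max}$, and the states that attain them are listed in Table~\ref{tab:states}.

\begin{table}
\caption{States that attain the limits in Eq.~\eqref{eq:main}, up to normalization.
The number-squeezed states $\ket{G_d}$ are defined in Eq.~\eqref{eq:gauss}, and $m=\lfloor N^{2/3}\rfloor$.
In all cases $\varphi_0=\pi/2$.}
\label{tab:states}
\begin{tabular}{lcc}
\toprule
Class & State & $1-\cC$\\
\midrule
Separable & $(\ket0+\ket1)\ket{G_2}\ket{G_1}$ & $2.82/N$\\
Biseparable & $(\ket{1,m-2}+\ket{0,m})\ket{G_1}$ & $0.393/N$\\
Arbitrary & $\ket{1,N-2,1}+\ket{0,N,0}$ & $0.154/N^2$\\
\bottomrule
\end{tabular}
\end{table}

The change in scaling has a simple origin.
An unentangled mirror has to hide a difference of two photons in the width $\sigma$ of its own photon distribution.
The remaining welcher-Weg information costs a contrast of $1/(2\sigma^2)$, while the spread of Rabi frequencies costs $\pi^2\sigma^2/(16\bar n_1^2)$.
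The best compromise is of order $1/\bar n_1$, and the last beam splitter faces a similar conflict.
In Eq.~\eqref{eq:ghz}, the photon numbers of both fields are instead correlated with the branch that the first pulse will select.
The width $\sigma=1$ then suffices, and only the second cost remains.

Consequently, a contrast $1-\eta$ requires $N\simeq\pi/(8\sqrt\eta)$ entangled photons for small $\eta$, but $N\simeq2.82/\eta$ separable ones.
Entangling only two fields improves the prefactor but not the exponent.

\subsection{Conventional pulse areas}
The beam splitters of Sec.~\ref{sec:ghz} have the areas $\pi/\sqrt2$ and $\pi/(2\sqrt2)$ for $\alpha=\beta$, whereas Ref.~\cite{Asano2022} fixes $\Theta_0=\Theta_2=\pi/2$ and $\Theta_1=\pi$.
Neither the unit visibility nor the advantage over biseparable light relies on this difference.

For $N=2$, both $\Ou\ket{\psi_2}$ and $\Ol\ket{\psi_2}$ are proportional to $\ket{0,1,1}$ for any durations, since an atom in $\ket g$ cannot absorb from an empty mode.
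The conventional areas correspond to $\varphi_0=\varphi_2=\pi/(4\alpha)$ and $\varphi_1=\pi/(2\sqrt2\beta)$.
After canceling the common factor $\sin[\pi/(4\alpha)]$, the two amplitudes agree if
\begin{equation}
\alpha\cos\frac{\pi}{4\alpha}\,\sin\frac{\pi}{2\sqrt2\beta}=\beta\sin\frac{\pi}{2\beta}.
\end{equation}
At $\alpha=1/2$ the left side vanishes and the right side is positive, and at $\alpha=\sqrt3/2$ the opposite holds.
By continuity there is a solution in between, where the right side and the canceled factor are both positive.
Thus, two photons give $\cV=1$ also with the conventional areas.

The advantage in contrast persists even if all three pulses are intense.
We consider
\begin{equation}\label{eq:intense}
\ket{\chi}=\sum_{\abs y\le\nu/2}f_y\ket{\nu+y,\mu-2y,\mu+y}
\end{equation}
with $f_y\propto\exp[-\pi y^2/(8\nu)]$, $\nu=\lfloor N^{2/3}\rfloor$, and $\mu=\lfloor(N-\nu)/2\rfloor$.
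For exactly the conventional areas, we show in Appendix~\ref{app:intense} that
\begin{equation}\label{eq:43}
1-\cC=O(N^{-4/3}).
\end{equation}
By Eq.~\eqref{eq:bi}, this state outperforms all biseparable states for large $N$.
All its durations $\varphi_\ell$ tend to zero, so that it needs no one-photon $\pi$ pulse.

\subsection{Long mirror pulses and two-photon transitions}
Without a bound on the duration, two photons bring the contrast arbitrarily close to unity.
We use the standard rational approximants of $r=3-2\sqrt2$, generated by $q_0=0$, $q_1=1$, and $q_{j+1}=6q_j-q_{j-1}$.
Since $r^2=6r-1$, induction shows that $rq_j=q_{j-1}+r^j$ and that $q_j\pm q_{j-1}$ is odd.
The choice $\varphi_1=\pi q_j/(1+\sqrt2)$ therefore implies
\begin{subequations}
\begin{align}
\varphi_1&=\pi(q_j-q_{j-1}-r^j)/2,\\
\sqrt2\varphi_1&=\pi(q_j+q_{j-1}+r^j)/2 .
\end{align}
\end{subequations}
For $N=2$ and $\alpha=\beta$, Eq.~\eqref{eq:out} gives $\cV=1$ and
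\begin{equation}
\cC=\cos^2(\pi r^j/2)\to1\quad\text{for }j\to\infty .
\end{equation}
In contrast, we show in Appendix~\ref{app:sep} that biseparable states obey
\begin{equation}\label{eq:witness}
\cC\le1-\frac1{8(N+1)^2}
\end{equation}
for all $N$ and all durations.
This bound is an elementary counterpart of the energy limit on measurements from Ref.~\cite{Navascues2014}.
For two photons it equals $71/72\approx0.986$, which is exceeded already at $j=2$, where $\cC\approx0.998$.
Together with the mean photon number, the fringes of a single atom can thus certify genuine tripartite entanglement of the light.

Finally, the loss disappears entirely in the two-mode model of Raman diffraction suggested in Ref.~\cite{Asano2022}, provided that light shifts are neglected.
In this model each pulse couples $\ket{g;n_a,n_b}$ to $\ket{e;n_a-1,n_b+1}$, and $\sqrt n$ is replaced by $\sqrt{n_a(n_b+1)}$.
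We choose the four-photon state
\begin{equation}
\big(\ket{1,0;\,0,2;\,1,0}+\ket{0,1;\,2,0;\,0,1}\big)/\sqrt2 ,
\end{equation}
where semicolons separate the pulses.
The two mirror transitions $\ket{e;0,2}\to\ket{g;1,1}$ and $\ket{g;2,0}\to\ket{e;1,1}$ have the same matrix element $\sqrt2$.
For $\varphi_0=\pi/2$, $\varphi_1=\pi/(2\sqrt2)$, and $\varphi_2=\pi/4$, each branch ends in $\ket{0,1;\,1,1;\,1,0}$ with an amplitude of modulus $1/2$, so that $\cA=\cV=1$.

\section{Conclusions}
We have shown that initial entanglement can erase all welcher-Weg information from the pulses of a Mach-Zehnder atom interferometer, and that two photons suffice.
When lost atoms are counted, the same GHZ states are asymptotically optimal among all states of light.
Their contrast deviates from unity by $\pi^2/(64N^2)$, whereas separable and biseparable pulses of bounded duration cannot do better than order $1/N$.
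Entanglement of the atom-optical elements therefore gives a benefit that coherent or squeezed pulses of the same energy cannot match.

These results concern an ideal model with one atom, lossless modes, and no detuning or spontaneous emission.
They do not count the energy needed to prepare the light.
The state from Eq.~\eqref{eq:ghz} requires strong coupling at the one-photon level, which conflicts with the large mode volumes of present sensors~\cite{Asano2022}.
Moreover, the benefit lies in approaching the projection-noise limit with fewer photons, not in surpassing it.

We have not determined the separable optimum at finite $N$.
For exactly conventional pulse areas, our bounds place the optimal exponent between $4/3$ and $2$.
Closing this gap and extending the analysis to many atoms are natural next steps.

\appendix

\section{Bound for arbitrary states}\label{app:all}
Throughout the appendices we fix $0<\varepsilon\le1/2$.
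The constants $J$ and $M$ may depend on $\varepsilon$ and $\varphi_\text{max}$, but not on the state, on $N$, or on the actual durations.

We first show that there is an $M\geq2$ such that
\begin{equation}\label{eq:wbound}
1-w_n\geq\Gamma(n)\equiv\frac{(1-\varepsilon)^3\pi^2}{64(n+M)^2}
\end{equation}
for all $n\geq0$ and $\varphi_1\le\varphi_\text{max}$.
Let $x=\varphi_1\sqrt{n+2}$ and $\delta=x-\varphi_1\sqrt{n+1}$, so that
\begin{equation}
\frac{x}{2(n+2)}\le\delta\le\frac{\varphi_\text{max}}{2\sqrt{n+1}} .
\end{equation}
We choose $J$ such that $\delta\le\varepsilon$ for $n\geq J$ and distinguish three cases.

(i) For $n\geq J$ and $x>(1-\varepsilon)\pi/2$, we use $w_n=\abs{\cos\delta-\cos(2x-\delta)}/2\le\cos^2(\delta/2)$ and find
\begin{equation}
1-w_n\geq(1-\varepsilon)\frac{\delta^2}4\geq\frac{(1-\varepsilon)^3\pi^2}{64(n+2)^2}.
\end{equation}

(ii) For $n\geq J$ and $x\le(1-\varepsilon)\pi/2$, we have $w_n\le\sin x\le\cos(\varepsilon\pi/2)<1$.

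(iii) For $n<J$, we note that $w_n=1$ would require both $x$ and $x-\delta$ to be odd multiples of $\pi/2$.
Their ratio would be rational, which is impossible because $(n+1)(n+2)$ is not a perfect square.
By continuity on the compact interval $[0,\varphi_\text{max}]$, these finitely many $w_n$ are uniformly bounded away from one.

In cases (ii) and (iii), $1-w_n$ exceeds a positive constant, so that Eq.~\eqref{eq:wbound} holds for sufficiently large $M$.

We now set $w_{-1}=w_{-2}=0$.
The function $\Gamma$ is decreasing, convex, and smaller than one.
Hence, Eq.~\eqref{eq:general} and Jensen's inequality give
\begin{align}
\begin{split}
1-\cC&\geq\sum_{n\geq0}\big[u_n(1-w_n)+l_n(1-w_{n-2})\big]\\
&\geq\sum_{n\geq0}(u_n+l_n)\Gamma(n)\geq\Gamma(\bar n_1)\geq\Gamma(N).
\end{split}
\end{align}
Taking first $N\to\infty$ and then $\varepsilon\to0$ yields $\liminf N^2(1-\cC_\text{all})\geq\pi^2/64$.
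Conversely, $(\sqrt N-\sqrt{N-1})^2=1/(4N)+O(N^{-2})$, so that by Eq.~\eqref{eq:VA} the GHZ state with $\lfloor N\rfloor$ photons attains this value.
None of its durations exceeds $\pi/2$, which completes the proof of Eq.~\eqref{eq:all}.

\section{Single-field inequalities}\label{app:single}
In this appendix we treat the last beam splitter ($d=1$, $\xi=2\varphi_2$) and the mirror ($d=2$, $\xi=\varphi_1$) together.
Let $p_n$ be the photon distribution of the field, with mean $\bar n$ and $p_n=0$ for $n<0$.
We write $x_m=\xi\sqrt m$ for $m\geq0$ and $x_m=0$ otherwise, as well as $s_m=\sin x_m$ and $c_m=\cos x_m$.
We define
\begin{equation}
w_n=\prod_{m=n+1}^{n+d}\abs{s_m},\qquad D_d=1-\sum_nw_n\sqrt{p_np_{n+d}},
\end{equation}
which for $d=2$ agrees with the $w_n$ of the main text.
For any operator $\hat X$ of norm at most one on the other fields, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
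\big|\langle\hat L(\xi)^d\otimes\hat X\rangle\big|\le1-D_d .
\end{equation}

\subsection{Arbitrary durations}
Hardy's inequality (Ref.~\cite{Hardy1952}, Theorem 326) states that $\sum_{j\geq1}(a_j-a_{j-1})^2\geq\sum_{j\geq1}a_j^2/(4j^2)$ for real sequences with $a_0=0$.
We apply it to $\sqrt{p_n}$ on each residue class modulo $d$, with $j=\lfloor n/d\rfloor+1\le n+1$.
Because $w_n\le1$, we obtain for every $\xi$
\begin{equation}\label{eq:hardy}
D_d\geq\frac12\sum_{n\geq0}\big(\sqrt{p_n}-\sqrt{p_{n-d}}\big)^2\geq\sum_{n\geq0}\frac{p_n}{8(n+1)^2}.
\end{equation}

\subsection{Bounded durations}
Next, we show that there is an $M\geq5/\varepsilon^3$ such that
\begin{equation}\label{eq:single}
D_d\geq\frac{(1-\varepsilon)^3\kappa_d}{\bar n+M}\quad\text{with}\quad\kappa_d=\frac\pi8d^{3/2}
\end{equation}
for all distributions and all $\xi\le2\varphi_\text{max}$.

As in the weighted Schur test, we bound each off-diagonal term by diagonal ones.
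For a parameter $\lambda\in[0,1]$ and $n\geq-d$, we define
\begin{equation}
\gamma_n=\frac1d\sum_{m=n+1}^{n+d}c_m^2,\qquad b_n=-\frac{\lambda}{\sqrt d}\sum_{m=n+1}^{n+d}s_mc_m,
\end{equation}
and $R_n=1-(1-\lambda^2)d\gamma_n/2$.
The inequality of arithmetic and geometric means gives $w_n^2\le(1-\gamma_n)^d$, and the Cauchy-Schwarz inequality gives $b_n^2\le\lambda^2d\gamma_n(1-\gamma_n)$.
For $d=1,2$ it follows that
\begin{equation}
w_n^2+b_n^2\le(1-\gamma_n)\big[1-(d-1)\gamma_n+\lambda^2d\gamma_n\big]\le R_n^2,
\end{equation}
since $R_n$ is the arithmetic mean of the two nonnegative factors.
Hence, $R_n\pm b_n\geq0$ and
\begin{equation}\label{eq:schur}
2w_n\sqrt{p_np_{n+d}}\le(R_n-b_n)p_n+(R_n+b_n)p_{n+d}.
\end{equation}
Summing Eq.~\eqref{eq:schur} over $n\geq-d$ leads to
\begin{equation}
D_d\geq\sum_{n\geq0}p_n\Big[1-\frac{R_n+R_{n-d}}2+\frac{b_n-b_{n-d}}2\Big].
\end{equation}
With $h_m=x_m-x_{m-d}$ we use the identity
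\begin{equation}
s_{m-d}c_{m-d}-s_mc_m=\sin h_m\,(\cos h_m-2c_mc_{m-d})
\end{equation}
and $2\abs{c_mc_{m-d}}\le c_m^2+c_{m-d}^2$ to arrive at
\begin{equation}\label{eq:local}
D_d\geq\sum_{n\geq0}p_nW_n,\qquad W_n=\sum_{m=n+1}^{n+d}F_m,
\end{equation}
where
\begin{align}\label{eq:F}
\begin{split}
F_m={}&\Big[\frac{1-\lambda^2}4-\frac\lambda2\abs{\sin h_m}\Big](c_m^2+c_{m-d}^2)\\
&+\frac{\lambda}{4\sqrt d}\sin2h_m .
\end{split}
\end{align}
The steps obey $0\le h_m\le\sqrt2\xi$ for all $m$, and
\begin{equation}\label{eq:h}
\frac{d\xi}{2\sqrt m}\le h_m\le\frac{d\xi}{\sqrt m}\quad\text{for }m\geq d .
\end{equation}
We now choose $\lambda$ according to the duration.

(i) For $\xi\le\varepsilon/6$ we take $\lambda=1-\varepsilon$.
Then $h_m\le\varepsilon/4$, the square bracket in Eq.~\eqref{eq:F} is at least $\varepsilon/8$, and $\sin2h_m\geq2(1-\varepsilon)h_m\geq0$.
If $x_m\le(1-\varepsilon)\pi/2$, we have $c_m\geq\varepsilon$ and thus $F_m\geq\varepsilon^3/8$.
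Otherwise $m\geq2$, and Eq.~\eqref{eq:h} gives $h_m\geq dx_m/(2m)\geq(1-\varepsilon)\pi d/(4m)$, so that $F_m\geq(1-\varepsilon)^3\kappa_d/(dm)$.
With $m\le n+2$ and $M\geq5/\varepsilon^3$, both alternatives give $F_m\geq(1-\varepsilon)^3\kappa_d/[d(n+M)]$ and therefore $W_n\geq(1-\varepsilon)^3\kappa_d/(n+M)$.

(ii) For $\varepsilon/6<\xi\le2\varphi_\text{max}$ we choose an integer $J\geq2$ with $4\varphi_\text{max}/\sqrt J\le\pi/4$ and take $\lambda=1/(8J^2)$.
The square bracket in Eq.~\eqref{eq:F} is then positive and can be dropped.
For $n<J$ we have $W_n\geq-\lambda/2$.
For $n\geq J$ we have $h_m\le\pi/4$ and thus $\sin2h_m\geq h_m$, so that Eq.~\eqref{eq:h} gives $W_n\geq\lambda\varepsilon/(48\sqrt{n+2})$.
We add Eqs.~\eqref{eq:hardy} and~\eqref{eq:local} and note that $1/[8(n+1)^2]\geq\lambda$ for $n<J$.
This yields
\begin{equation}
D_d\geq\sum_{n\geq0}\frac{\lambda\varepsilon\,p_n}{96\sqrt{n+2}}\geq\sum_{n\geq0}\frac{\kappa_d\,p_n}{n+M},
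\end{equation}
provided that $\sqrt M\geq96\kappa_2/(\lambda\varepsilon)$.

In both cases, Jensen's inequality leads to Eq.~\eqref{eq:single}.

\subsection{Saturation}
The constants $\kappa_d$ are attained by number-squeezed states, similar to those that optimize single gates~\cite{Ikonen2017,Goldberg2023}.
For a large integer $\nu$ we take $\xi=\pi/(2\sqrt\nu)$ and
\begin{equation}\label{eq:gauss}
\ket{G_d}=\sum_{\abs y\le\nu/2}g_y\ket{\nu+y},\qquad g_y\propto\ee^{-y^2/(4\sigma^2)},
\end{equation}
with $\sigma^2=2\sqrt d\,\nu/\pi$.
The mean photon number is $\nu$, and all relevant sines are positive.
Hence, $\langle\hat L^d\rangle=1-D_d$ with
\begin{equation}
D_d=\frac12\sum_y(g_{y+d}-g_y)^2+\sum_y(1-w_{\nu+y})g_yg_{y+d}.
\end{equation}
The terms at the ends of the support are exponentially small in $\nu$.
For all others, Taylor's theorem gives uniformly
\begin{subequations}
\begin{align}
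\frac{g_{y+d}}{g_y}&=1-\frac{d\,y}{2\sigma^2}+O\Big(\frac1\nu+\frac{y^2}{\nu^2}\Big),\\
1-w_{\nu+y}&=\frac{d\pi^2y^2}{32\nu^2}+O\Big(\frac{1+\abs y}{\nu^2}+\frac{\abs y^3}{\nu^3}\Big).
\end{align}
\end{subequations}
Comparison with Gaussian integrals shows that $\sum_yg_y^2y^2=\sigma^2[1+o(1)]$ and $\sum_yg_y^2\abs y^j=O(\nu^{j/2})$.
We therefore find
\begin{equation}\label{eq:saturate}
D_d=\frac{d^2}{8\sigma^2}+\frac{d\pi^2\sigma^2}{32\nu^2}+o(\nu^{-1})=\frac{\kappa_d}\nu+o(\nu^{-1}).
\end{equation}

\section{Separable and biseparable states}\label{app:sep}
By Eq.~\eqref{eq:C}, the contrast of a mixture is at most the average contrast of its components.
All lower bounds on $1-\cC$ derived below are convex and decreasing functions of the mean photon number.
By Jensen's inequality, it thus suffices to prove them for pure states.

If field 0, 1, or 2 factorizes, Eqs.~\eqref{eq:B} and~\eqref{eq:CS} give, respectively,
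\begin{subequations}
\begin{align}
\cC&=|\langle\hat B\rangle|\,|\langle\hat L^\dagger(\varphi_1)^2\otimes\hat L(2\varphi_2)\rangle|\le1-D_2,\\
\cC&=|\langle\hat B\otimes\hat L(2\varphi_2)\rangle|\,|\langle\hat L^\dagger(\varphi_1)^2\rangle|\le1-D_2,\\
\cC&=|\langle\hat B\otimes\hat L^\dagger(\varphi_1)^2\rangle|\,|\langle\hat L(2\varphi_2)\rangle|\le1-D_1.\label{eq:cut2}
\end{align}
\end{subequations}
Combined with Eq.~\eqref{eq:hardy} and Jensen's inequality, these relations prove Eq.~\eqref{eq:witness}.
Combined with Eq.~\eqref{eq:single} and $\kappa_1<\kappa_2$, they give
\begin{equation}
1-\cC_\text{bi}(N)\geq\frac{(1-\varepsilon)^3\kappa_1}{N+M}.
\end{equation}
For the converse we use the biseparable state of Table~\ref{tab:states} with $\varphi_1=\pi/(\sqrt{m-1}+\sqrt m)$ and $\nu=\lfloor N\rfloor-m$.
As in Sec.~\ref{sec:ghz}, the first factor in Eq.~\eqref{eq:cut2} equals $s^{(1)}_{m-1}s^{(1)}_m=1-O(N^{-4/3})$.
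By Eq.~\eqref{eq:saturate}, the second equals $1-\kappa_1/N+o(1/N)$.
Since $\varepsilon$ is arbitrary, Eq.~\eqref{eq:bi} follows.

For a product of three states we have $\cC\le(1-D_2)(1-D_1)\le(1-z_1)(1-z_2)$ with
\begin{equation}
z_1=\frac{(1-\varepsilon)^3\kappa_2}{\bar n_1+M},\qquad z_2=\frac{(1-\varepsilon)^3\kappa_1}{\bar n_2+M}.
\end{equation}
Both numbers are smaller than $\varepsilon$.
With the Cauchy-Schwarz inequality we obtain
\begin{equation}
1-\cC\geq(1-\varepsilon)(z_1+z_2)\geq(1-\varepsilon)^4\frac{(\sqrt{\kappa_1}+\sqrt{\kappa_2})^2}{N+2M}.
\end{equation}
For the converse we prepare field 0 in the simplest transcoherent state $(\ket0+\ket1)/\sqrt2$~\cite{Goldberg2020}, for which $\langle\hat B\rangle=1$ at $\varphi_0=\pi/2$.
We divide the remaining photons between $\ket{G_2}$ and $\ket{G_1}$ in the ratio $\sqrt{\kappa_2}:\sqrt{\kappa_1}$, rounding down.
Equation~\eqref{eq:saturate} then gives $1-\cC=(\sqrt{\kappa_1}+\sqrt{\kappa_2})^2/N+o(1/N)$, which proves Eq.~\eqref{eq:sep}.

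The limits in Eq.~\eqref{eq:main} remain the same if we bound the areas by a constant $\Theta_\text{max}\geq\pi$ instead of bounding the durations.
Indeed, the states of Table~\ref{tab:states} use areas of at most $\pi$, and none of our lower bounds on $1-\cC$ restricts $\varphi_0$.
Moreover, $\hat L$ annihilates the vacuum, so that Eq.~\eqref{eq:C} implies $\cC\le2\sqrt{\bar n_\ell}$ for $\ell=1,2$.
Any state with $\cC\geq1/2$ therefore has $\varphi_1,\varphi_2\le2\Theta_\text{max}$.

\section{Intense entangled pulses}\label{app:intense}
The state from Eq.~\eqref{eq:intense} has the mean photon numbers $\nu$, $\mu$, and $\mu$.
The conventional areas thus correspond to $\varphi_0=\pi/(4\sqrt\nu)$ and $\varphi_1=2\varphi_2=\pi/(2\sqrt\mu)$.
The operator in Eq.~\eqref{eq:C} maps the component $y+1$ to the component $y$, so that $\cC=|\sum_yP_yQ_y|$ with
\begin{subequations}
\begin{align}
P_y&=2f_yf_{y+1}c^{(0)}_{\nu+y}s^{(0)}_{\nu+y+1},\\
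Q_y&=s^{(1)}_{\mu-2y-1}s^{(1)}_{\mu-2y}\sin\big(2\varphi_2\sqrt{\mu+y+1}\big).
\end{align}
\end{subequations}
Normalization implies
\begin{equation}\label{eq:sumP}
1-\sum_yP_y=\sum_y\big(f_yc^{(0)}_{\nu+y}-f_{y+1}s^{(0)}_{\nu+y+1}\big)^2 ,
\end{equation}
where the two end terms are exponentially small.
For all other terms we have
\begin{subequations}
\begin{align}
\sqrt2\,c^{(0)}_{\nu+y}&\simeq1-\pi y/(8\nu),\\
\sqrt2\,s^{(0)}_{\nu+y+1}&\simeq1+\pi y/(8\nu),\\
f_{y+1}/f_y&\simeq1-\pi y/(4\nu),
\end{align}
\end{subequations}
each with a uniform error $O(1/\nu+y^2/\nu^2)$.
The linear terms cancel in Eq.~\eqref{eq:sumP}, because we have chosen the variance $2\nu/\pi$ of a transcoherent state~\cite{Goldberg2020}.
With $\sum_yf_y^2y^4=O(\nu^2)$ we find $\sum_yP_y=1-O(\nu^{-2})$.

Each argument of a sine in $Q_y$ differs from $\pi/2$ by $O[(1+\abs y)/\mu]$, so that $1-Q_y=O[(1+y^2)/\mu^2]$.
Since $0\le P_y\le f_y^2+f_{y+1}^2$ and $\sum_yf_y^2y^2=O(\nu)$, we arrive at
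\begin{equation}
1-\cC=O(\nu^{-2})+O(\nu/\mu^2).
\end{equation}
Inserting $\nu=\lfloor N^{2/3}\rfloor$ and $\mu=\lfloor(N-\nu)/2\rfloor$ gives Eq.~\eqref{eq:43}.

\begin{thebibliography}{99}
\bibitem{Kasevich1991} M. Kasevich and S. Chu, Atomic interferometry using stimulated Raman transitions, Phys. Rev. Lett. \textbf{67}, 181 (1991).
\bibitem{Bongs2019} K. Bongs \emph{et al.}, Taking atom interferometric quantum sensors from the laboratory to real-world applications, Nat. Rev. Phys. \textbf{1}, 731 (2019).
\bibitem{Hamilton2015} P. Hamilton \emph{et al.}, Atom interferometry in an optical cavity, Phys. Rev. Lett. \textbf{114}, 100405 (2015).
\bibitem{Greve2022} G. P. Greve, C. Luo, B. Wu, and J. K. Thompson, Entanglement-enhanced matter-wave interferometry in a high-finesse cavity, Nature \textbf{610}, 472 (2022).
\bibitem{Scully1991} M. O. Scully, B.-G. Englert, and H. Walther, Quantum optical tests of complementarity, Nature \textbf{351}, 111 (1991).
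\bibitem{Bertet2001} P. Bertet \emph{et al.}, A complementarity experiment with an interferometer at the quantum-classical boundary, Nature \textbf{411}, 166 (2001).
\bibitem{Maillette2026} I. Maillette de Buy Wenniger \emph{et al.}, Accessing which-path information in the absorption and emission of light by a quantum dot in a Ramsey sequence, arXiv:2603.13152 (2026).
\bibitem{GeaBanacloche2002} J. Gea-Banacloche, Minimum energy requirements for quantum computation, Phys. Rev. Lett. \textbf{89}, 217901 (2002).
\bibitem{Ikonen2017} J. Ikonen, J. Salmilehto, and M. M\"ott\"onen, Energy-efficient quantum computing, npj Quantum Inf. \textbf{3}, 17 (2017).
\bibitem{Goldberg2023} A. Z. Goldberg, A. M. Steinberg, and K. Heshami, Beyond transcoherent states: Field states for effecting optimal coherent rotations on single or multiple qubits, Quantum \textbf{7}, 963 (2023).
\bibitem{Goldberg2020} A. Z. Goldberg and A. M. Steinberg, Transcoherent states: Optical states for maximal generation of atomic coherence, PRX Quantum \textbf{1}, 020306 (2020).
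\bibitem{Navascues2014} M. Navascu\'es and S. Popescu, How energy conservation limits our measurements, Phys. Rev. Lett. \textbf{112}, 140502 (2014).
\bibitem{Castellano2025} R. Castellano, V. Cavina, M. Perarnau-Llobet, P. Sekatski, and V. Giovannetti, Exact requirements for battery-assisted qubit gates, arXiv:2506.11855 (2025).
\bibitem{Agarwal2003} G. S. Agarwal, P. K. Pathak, and M. O. Scully, Single-atom and two-atom Ramsey interferometry with quantized fields, Phys. Rev. A \textbf{67}, 043807 (2003).
\bibitem{Soukup2021} K. Soukup, F. Di Pumpo, T. Asano, W. P. Schleich, and E. Giese, Atom interferometry with quantized light pulses, J. Chem. Phys. \textbf{154}, 164310 (2021).
\bibitem{Asano2022} T. Asano, F. Di Pumpo, and E. Giese, Light-pulse atom interferometry with entangled atom-optical elements, Phys. Rev. Research \textbf{4}, 013115 (2022).
\bibitem{Jaynes1963} E. T. Jaynes and F. W. Cummings, Comparison of quantum and semiclassical radiation theories with application to the beam maser, Proc. IEEE \textbf{51}, 89 (1963).
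\bibitem{Coffman2000} V. Coffman, J. Kundu, and W. K. Wootters, Distributed entanglement, Phys. Rev. A \textbf{61}, 052306 (2000).
\bibitem{Acin2001} A. Ac\'in, D. Bru\ss, M. Lewenstein, and A. Sanpera, Classification of mixed three-qubit states, Phys. Rev. Lett. \textbf{87}, 040401 (2001).
\bibitem{Hardy1952} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed. (Cambridge University Press, Cambridge, 1952).
\end{thebibliography}

\end{document}
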